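\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\sdeg}{\operatorname{sdeg}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1}}}

\title{Stein degree of vertical divisors on arbitrary log Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)\to Z$ be a log Calabi--Yau fibration and let $z\in Z$ be a point of any positive codimension. We show that a divisor over $z$ with log discrepancy at most $1-t$ has, up to a bounded factor, the smallest Stein degree among all divisors over $z$. No Fano type assumption is made. Its Stein degree is therefore a bounded multiple of a birational invariant that does not involve $B$, which gives a necessary and sufficient condition for boundedness. The condition holds for rationally connected fibrations over bases with rational singularities, for rational log canonical singularities, and for fibrations over a smooth base with a section through the smooth locus.
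\end{abstract}

\maketitle

\section{Introduction}

The ground field $\KK$ is algebraically closed of characteristic zero.

\head{Stein degree and the Fano type hypothesis.}
A \emph{log Calabi--Yau fibration} $(X,B)\to Z$ is an lc pair with a contraction $f\colon X\to Z$ such that $K_X+B\sim_\RR 0/Z$. Birkar introduced Stein degree in his construction of moduli of stable minimal models, and bounded it for lc centres dominating $Z$ \cite[Theorem 1.15]{Bir22}. Birkar and Qu extended the bound to all horizontal components with coefficient bounded from below.

\begin{theorem}[{\cite[Theorem 1.3]{BQ25}}]\label{H}
For $r\in\NN$ and $t\in(0,1]$ there is $h(r,t)\in\NN$ with the following property. If $(X,B)\to Z$ is a log Calabi--Yau fibration of relative dimension $r$, and $S$ is a horizontal component of $B$ with coefficient at least $t$, then the finite part of the Stein factorisation of $S^{\nor}\to Z$ has degree at most $h(r,t)$.
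\end{theorem}

For vertical divisors, Birkar and Qu obtain a bound when $X$ is of Fano type over $Z$ and the image of the divisor has codimension one \cite[Theorem 1.4]{BQ25}. They also point out that there is no bound once the Fano type hypothesis is dropped. Their two theorems were extended to all fields of characteristic zero in \cite{BQ26}; see also \cite{OAI} for the horizontal one. Jiang and Qu \cite{JQ} bound the Stein degree for birational contractions of Fano type, and Jiang \cite{Jia} treats horizontal divisors in large characteristic. The vertical bounds in \cite{BQ25,BQ26,JQ} all assume Fano type. Here we determine, up to a bounded factor, what the vertical Stein degree is without that assumption.

\head{Main results.}
Fix a point $z\in Z$ other than the generic point, with closure $\bar z$ and residue field $\kappa$. Fix an algebraic closure $\bar\kappa$. A \emph{divisor over $z$} is a prime divisor $T$ on a normal birational model of $X$, proper over $Z$, whose generic point maps to $z$. Let $\kappa_T$ be the algebraic closure of $\kappa$ in $\KK(T)$, and put
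\[
\sdeg(T/z):=[\kappa_T:\kappa].
\]
When $T$ lies on $X$, this is the strong Stein degree of $T^{\nor}$ in the terminology of \cite{BQ25}.

\begin{theorem}\label{main}
For $e\in\NN$ and $t\in(0,1]$ there is $N=N(e,t)\in\NN$ with the following property. Let $(X,B)\to Z$ be a log Calabi--Yau fibration, and let $z\in Z$ be a non-generic point with $\dim X-\dim\bar z=e$. Then there is a finite Galois extension $\kappa\subseteq\kappa_0\subseteq\bar\kappa$ such that, for every divisor $T$ over $z$ and every $\kappa$-embedding $\kappa_T\subseteq\bar\kappa$,
\begin{enumerate}
\item $[\kappa_0\kappa_T:\kappa_T]\le N$;
\item $[\kappa_0\kappa_T:\kappa_0]\le N$ if $a(T,X,B)\le 1-t$.
\end{enumerate}
\end{theorem}

Thus a single field $\kappa_0$ is almost contained in the field of constants of every divisor over $z$. For divisors of small log discrepancy the reverse inclusion almost holds too.

Define the \emph{Stein index} of $X$ at $z$ by
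\[
\iota(X/z):=\gcd\{\sdeg(T/z)\mid T\text{ is a divisor over }z\}.
\]
It depends only on the birational class of $X$ over $Z$.

\begin{corollary}\label{index}
In the setting of Theorem \ref{main}, let $S$ be a divisor over $z$ with $a(S,X,B)\le1-t$. Then
\[
\sdeg(S/z)=m\cdot\iota(X/z)
\]
for a positive integer $m$ dividing $(N^2)!$.
\end{corollary}

So, for fixed $e$ and $t$, these Stein degrees are bounded in a class of fibrations exactly when the Stein indices are. The index can often be read off from coherent cohomology.

\begin{theorem}\label{compute}
Let $X\to Z$ be a contraction of normal varieties and $z\in Z$ a non-generic point. Let $\widehat Y$ be a smooth variety birational to $X$ over $Z$, with projective structure morphism $g\colon\widehat Y\to Z$ and generic fibre $\widehat Y_\eta$.
\begin{enumerate}
\item If $(R^ig_*\OO_{\widehat Y})_z=0$ for all $i>0$, then $\iota(X/z)=1$.
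\item If $Z$ is regular at $z$, then $\iota(X/z)$ divides $\chi(\widehat Y_\eta,\mathcal G)$ for every coherent sheaf $\mathcal G$ on $\widehat Y_\eta$.
\item Suppose that $z$ has codimension one, $n:=\dim\widehat Y_\eta\ge1$, $h^i(\OO_{\widehat Y_\eta})=0$ for $0<i<n$, and $h^n(\OO_{\widehat Y_\eta})\le1$. Then $\iota(X/z)$ divides $2$, unless $n$ is odd and the degeneration at $z$ is maximal.
\end{enumerate}
\end{theorem}

Here \emph{maximal} means that the dual complex of a geometric snc fibre over $z$ has nonzero $n$-th rational cohomology.

\begin{corollary}\label{bounded}
In the setting of Corollary \ref{index}, $\sdeg(S/z)$ is bounded in terms of $e$ and $t$ in each of the following cases.
\begin{enumerate}
\item The general fibre of $X\to Z$ is rationally connected, and $Z$ has rational singularities at $z$.
\item $X$ is of Fano type over $Z$.
\item $X\to Z$ is birational, and $Z$ has rational singularities at $z$.
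\item $Z$ is regular at $z$, and the generic fibre has a smooth rational point.
\item $Z$ is regular at $z$, and the general fibre is birational to an Enriques surface, to an irreducible holomorphic symplectic manifold, or to a Calabi--Yau manifold of even dimension $n$ with $h^i(\OO)=0$ for $0<i<n$.
\end{enumerate}
\end{corollary}

The codimension of $z$ is arbitrary in all five cases.

\head{What is not proved.}
These results complete the picture for vertical divisors, but they fall short of an advance as deep as Theorem \ref{H}. That theorem is an input, and the additional argument is short. We treat usual pairs over $\KK$; generalised pairs are covered only in the Fano type case (Remark \ref{generalised}). We also do not know whether the Stein index is bounded in the exceptional case of Theorem \ref{compute}(3) when $n\ge3$. For $n=1$ it is not (Example \ref{example}).

\head{Sketch of the proof.}
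After enlarging $B$ by a divisor from the base, there is an lc place over $z$. Running an MMP against the lc divisors over $z$ then gives a dlt model on which they make up the whole fibre. The field $\kappa_0$ is the function field of Koll\'ar's \emph{spring} of $\bar z$ on this model \cite[\S4.5]{Kol13}. By Theorem \ref{H} it has bounded degree over the field of constants of each component of the fibre. The centre of any divisor over $z$ lies in some component, and this gives part (1) of Theorem \ref{main}.

For part (2) we extract the divisor, intersect it with a component of the fibre, and apply Theorem \ref{H} on that component. This device is taken from the alternative argument at the end of \cite[\S5]{BQ25}. The use of Euler characteristics to control an index follows Esnault, Levine and Wittenberg \cite{ELW}. For rationally connected degenerations, the existence of a geometrically irreducible subvariety of the special fibre is due to Hogadi and Xu \cite{HX}.

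\head{Structure of the paper.}
Section \ref{prelim} collects the results we quote and three elementary lemmas. Section \ref{models} constructs the dlt model. Section \ref{proofs} proves Theorem \ref{main} and Corollary \ref{index}. Section \ref{steinindex} is about the Stein index.

\section{Preliminaries}\label{prelim}

Varieties are quasi-projective. We follow \cite{Kol13} for pairs, and $a(T,X,B)$ denotes the log discrepancy. Replacing $Z$ by an open neighbourhood of $z$ affects none of our statements, and we do so freely.

\subsection{Fields of constants}
A variety $W$ with a morphism to $Z$ \emph{lies over $z$} if its generic point maps to $z$. We then define $\kappa_W$ and $\sdeg(W/z)$ as we did for divisors.

\begin{lemma}\label{constants}
Let $V$ and $W$ lie over $z$.
\begin{enumerate}
\item A dominant morphism $V\to W$ over $Z$ gives an inclusion $\kappa_W\subseteq\kappa_V$. If the morphism is generically finite of degree $m$, then $[\kappa_V:\kappa_W]\le m$.
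\item If $W$ is normal and $V\subseteq W$ is a subvariety, then restriction gives an inclusion $\kappa_W\subseteq\kappa_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) is clear. Since $\kappa_W$ is algebraically closed in $\KK(W)$, the minimal polynomial over $\kappa_W$ of a primitive element of $\kappa_V$ stays irreducible over $\KK(W)$. This gives the bound.

In (2), the local ring of $W$ at the generic point of $V$ contains $\kappa$ and is integrally closed. Hence it contains $\kappa_W$.
\end{proof}

\begin{lemma}\label{Hfields}
Let $(W,\Delta)$ be an lc pair, projective over $Z$, with $K_W+\Delta\sim_\RR0/Z$. Let $J$ be a component of $\Delta$ with coefficient at least $t$. Suppose that $W$ and $J$ both lie over $z$. Then
\[
[\kappa_J:\kappa_W]\le h(\dim W-\dim\bar z,\,t).
\]
\end{lemma}

\begin{proof}
Let $W\to Z_W\to\bar z$ be the Stein factorisation, so that $\KK(Z_W)=\kappa_W$. Then $(W,\Delta)\to Z_W$ is a log Calabi--Yau fibration and $J$ is horizontal over $Z_W$. Apply Theorem \ref{H}.
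\end{proof}

\subsection{Dlt pairs}\label{dlt}
Every lc pair has a crepant $\QQ$-factorial dlt model, all of whose exceptional divisors have coefficient one \cite[Theorem 3.1]{KK}.

Let $(Y,B_Y)$ be $\QQ$-factorial and dlt, and let $S$ be an exceptional divisor over $Y$ with $a(S,Y,B_Y)<1$. Then there is a projective birational morphism $Y'\to Y$, with $Y'$ $\QQ$-factorial, whose only exceptional divisor is $S$ \cite[Corollary 1.4.3]{BCHM}.

The \emph{strata} of a dlt pair $(Y,B_Y)$ are the irreducible components of intersections of components of $\lfloor B_Y\rfloor$. They are exactly its lc centres. Each stratum $W$ is normal, and adjunction gives a dlt pair $(W,B_W)$ whose lc centres are the strata properly contained in $W$ \cite[Theorems 4.16 and 4.19]{Kol13}.

We use two further theorems.

\begin{theorem}[Birkar {\cite[Theorem 1.1]{Bir12}}]\label{mmp}
Let $Y\to Z$ be projective and surjective, and let $\Delta,A\ge0$ be $\QQ$-divisors. Suppose that $(Y,\Delta)$ is $\QQ$-factorial and dlt, that $(Y,\Delta+A)$ is lc, and that $K_Y+\Delta+A\sim_\QQ0/Z$. Then every $(K_Y+\Delta)$-MMP over $Z$ with scaling of an ample divisor terminates.
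\end{theorem}

\begin{theorem}[Koll\'ar {\cite[Theorem--Definition 4.45]{Kol13}}]\label{spring}
Let $(Y,B_Y)\to Z$ be a dlt log Calabi--Yau fibration with $B_Y$ rational and $K_Y+B_Y\sim_\QQ0/Z$. Let $V$ be minimal among the strata lying over $z$. Then the extension $\kappa_V/\kappa$ is Galois, and its isomorphism class does not depend on the choice of $V$.
\end{theorem}

\subsection{A computation in codimension two}

\begin{lemma}\label{surface}
Let $(Y,\Delta)$ be an lc pair with $Y$ klt. Suppose that $\Delta\ge D+tS$, where $D\ne S$ are prime divisors and $t>0$. Let $J\subseteq D\cap S$ be a subvariety of codimension two in $Y$. Then:
\begin{enumerate}
\item $D$ is smooth at the generic point of $J$, and $J$ has coefficient at least $t$ in the different of $(Y,\Delta)$ on $D^{\nor}$;
\item every prime divisor of $S^{\nor}$ mapping onto $J$ has degree at most $1/t$ over $J$.
\end{enumerate}
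\end{lemma}

\begin{proof}
Cut by general hyperplanes. This reduces us to the case where $Y$ is a surface and $J$ is a point. The degree in (2) is then at most the number of formal branches of $S$ at $J$.

Formally at $J$, the surface $Y$ is the quotient of a smooth germ by a finite group acting freely away from the origin. Denote pullbacks to the smooth germ by tildes. The pair defined by $\widetilde\Delta$ is lc, so
\[
\operatorname{mult}_0\widetilde D+t\operatorname{mult}_0\widetilde S\le2 .
\]
Both multiplicities are positive integers. Hence $\widetilde D$ is smooth and $\operatorname{mult}_0\widetilde S\le1/t$. The number of branches of $S$ is at most $\operatorname{mult}_0\widetilde S$, which proves (2).

The curve $D$ is a quotient of the smooth curve $\widetilde D$, so it is smooth. Let $m$ be the ramification index of $\widetilde D\to D$ at the origin. By the Hurwitz formula, the coefficient of $J$ in the different is
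\[
\frac{m-1+\widetilde D\cdot(\widetilde\Delta-\widetilde D)}{m}\ \ge\ \frac{m-1+t}{m}\ \ge\ t .
\]
This proves (1).
\end{proof}

\section{Models with a log canonical fibre}\label{models}

\begin{proposition}\label{model}
Let $(X,B)\to Z$ be a log Calabi--Yau fibration, let $z\in Z$ be a non-generic point, and let $t\in(0,1]$. After shrinking $Z$ around $z$, there is a $\QQ$-factorial dlt log Calabi--Yau fibration $(Y,B_Y)\to Z$, birational to $X$ over $Z$, such that:
\begin{enumerate}
\item $B_Y$ is rational and $K_Y+B_Y\sim_\QQ0/Z$;
\item the inverse image of $\bar z$ in $Y$ is the support of a reduced divisor $F\le\lfloor B_Y\rfloor$, all of whose components lie over $z$;
\item every divisor $S$ with $a(S,X,B)\le1-t$ satisfies $a(S,Y,B_Y)\le1-t/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. We make the boundary rational.}
Write $K_X+B$ as a real combination of finitely many principal divisors and pullbacks of Cartier divisors from $Z$. Consider the divisors $\Delta\ge0$ supported on $\Supp B$ such that $K_X+\Delta$ is a real combination of the same divisors and $(X,\Delta)$ is lc. The second condition can be checked on one log resolution, so these $\Delta$ form a rational polytope containing $B$.

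Take a rational point $B'$ close to $B$ in the smallest face containing $B$. Then
\[
B=(1-t/2)B'+(t/2)B''
\]
for some $B''$ in the polytope, and $K_X+B'\sim_\QQ0/Z$. Log discrepancies are affine in the boundary, and those of $(X,B'')$ are nonnegative. So if $a(S,X,B)\le1-t$, then
\[
a(S,X,B')\le\frac{1-t}{1-t/2}\le1-t/2 .
\]

\emph{Step 2. We create an lc place over $z$.}
Assume that $Z$ is affine, and let $I$ be the ideal of $\bar z$. Choose a log resolution of $(X,B')$ on which $I$ generates $\OO(-G)$, where $G$ has simple normal crossings together with the crepant boundary. Since $z$ is not generic, $G\ne0$. After shrinking $Z$, every component $G_j$ of $G$ lies over $z$. Put
\[
c:=\min_j\frac{a(G_j,X,B')}{\operatorname{coeff}_{G_j}G}\in\QQ_{\ge0}.
\]
Choose an integer $m>c$. Let $H_1,\dots,H_m$ be the divisors of general linear combinations of a finite set of generators of $I$, and set
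\[
B^+:=B'+\frac cm\,f^*(H_1+\dots+H_m).
\]
By Bertini's theorem, $(X,B^+)$ is lc. A divisor $G_j$ attaining the minimum is an lc place of it. Moreover $K_X+B^+\sim_\QQ0/Z$, and no log discrepancy has increased.

By \S\ref{dlt}, we can take a dlt model, extract $G_j$ if necessary, and take a dlt model again. We obtain a crepant $\QQ$-factorial dlt model $(Y_0,B_0)$ of $(X,B^+)$ on which $G_j$ appears. Let $F_0\neq0$ be the sum of the components of $\lfloor B_0\rfloor$ lying over $z$.

\emph{Step 3. We make $F_0$ fill the fibre.}
Run an MMP over $Z$, with scaling of an ample divisor, on
\[
K_{Y_0}+B_0-F_0\sim_\QQ-F_0/Z .
\]
It terminates by Theorem \ref{mmp}. It cannot end with a Mori fibre space, because $F_0$ is vertical over $Z$. So it ends with a $\QQ$-factorial model $Y_1$ on which $-F_1$ is nef over $Z$, where $F_1$ is the pushdown of $F_0$. Let $B_1$ be the pushdown of $B_0$. Since $K_{Y_0}+B_0\sim_\QQ0/Z$, the pair $(Y_1,B_1)$ is crepant to $(Y_0,B_0)$.

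Let $p$ and $q$ be the morphisms from a common resolution to $Y_0$ and $Y_1$. The negativity lemma gives $q^*F_1\ge p^*F_0$, so $F_1\ne0$. Each component of $F_1$ maps onto $\bar z$.

Let $y\in\bar z$ be a closed point. The fibre of $Y_1$ over $y$ is connected and meets $F_1$. If it were not contained in $F_1$, it would contain a curve that meets $F_1$ without lying in it. That curve would have positive intersection with $F_1$, contradicting the nefness of $-F_1$. Hence $\Supp F_1$ is the inverse image of $\bar z$.

\emph{Step 4.}
Let $(Y,B_Y)$ be a $\QQ$-factorial dlt model of $(Y_1,B_1)$, and let $F$ be the support of the pullback of $F_1$. Then $F$ is the inverse image of $\bar z$. Each component of $F$ is either exceptional over $Y_1$ or the transform of a component of $F_1$, so it has coefficient one in $B_Y$. Finally, shrink $Z$ to remove the components that do not dominate $\bar z$.

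All models after Step 2 are crepant to $(X,B^+)$, so (1) and (3) hold.
\end{proof}

\section{Minimality of Stein degree}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(Y,B_Y)$ and $F$ be as in Proposition \ref{model}. By Theorem \ref{spring}, there is a unique Galois extension $\kappa_0\subseteq\bar\kappa$ of $\kappa$ that is isomorphic to $\kappa_V$ for every minimal stratum $V$ over $z$. Put
\[
N_1:=\prod_{r=1}^{e-1}h(r,1),
\qquad
N_2:=\begin{cases}\lceil 2/t\rceil\cdot h(e-1,t/2)&\text{if }e\ge2,\\ 1&\text{if }e=1.\end{cases}
\]
We prove the theorem with $N=\max\{N_1,N_2\}$. Since $\kappa_0$ is Galois over $\kappa$, the two degrees in the statement do not depend on the embedding of $\kappa_T$.

\medskip
\emph{Step 1. For every component $D$ of $F$, the field $\kappa_D$ embeds in $\kappa_0$, and $[\kappa_0:\kappa_D]\le N_1$.}

Suppose that a stratum $W$ over $z$ properly contains another stratum $W'$ over $z$. Then $W'$ is contained in a stratum of codimension one in $W$, and this stratum also lies over $z$. So there is a chain of strata over $z$
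\[
D=W_0\supset W_1\supset\dots\supset W_s=V,
\]
each of codimension one in the previous one, with $V$ minimal.

The divisor $W_{j+1}$ has coefficient one in $B_{W_j}$, and $K_{W_j}+B_{W_j}\sim_\QQ0/Z$. Lemmas \ref{constants}(2) and \ref{Hfields} give
\[
\kappa_{W_j}\subseteq\kappa_{W_{j+1}},
\qquad
[\kappa_{W_{j+1}}:\kappa_{W_j}]\le h(e-1-j,1).
\]
Multiplying these bounds proves the claim. Because $\kappa_0$ is Galois, every $\kappa$-embedding of $\kappa_D$ in $\bar\kappa$ has image in $\kappa_0$.

\medskip
\emph{Step 2. Proof of (1).}

Let $T$ be any divisor over $z$, and let $C$ be its centre on $Y$. Then $C$ lies over $z$, so it is contained in a component $D$ of $F$. As $D$ is normal, Lemma \ref{constants} gives
\[
\kappa_D\subseteq\kappa_C\subseteq\kappa_T .
\]
By Step 1, $[\kappa_0\kappa_T:\kappa_T]\le[\kappa_0:\kappa_D]\le N_1$.

\medskip
\emph{Step 3. We extract a divisor of small log discrepancy.}

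Let $S$ be a divisor over $z$ with $a(S,X,B)\le1-t$. If $S$ is a divisor on $Y$, then it is a component of $F$, and $\kappa_S\subseteq\kappa_0$ by Step 1. So assume that $S$ is exceptional over $Y$. Its centre $C$ lies over $z$ and has codimension at least two, so $e\ge2$.

Let $\pi\colon Y'\to Y$ extract only $S$, as in \S\ref{dlt}, and write
\[
K_{Y'}+B_{Y'}=\pi^*(K_Y+B_Y).
\]
Then $(Y',B_{Y'})$ is lc, and $S$ has coefficient at least $t/2$ in $B_{Y'}$. The variety $Y'$ is klt. Indeed, for small $\epsilon>0$ the crepant pullback of the klt pair $(Y,(1-\epsilon)B_Y)$ has effective boundary, and $Y'$ is $\QQ$-factorial.

Since $Y$ and $Y'$ are $\QQ$-factorial and $S$ is the only exceptional divisor, $-S$ is ample over $Y$. Choose a component $D$ of $F$ containing $C$, and let $D'$ be its birational transform. Then $\pi^*D=D'+mS$ with $m>0$, so $D'$ is ample over $Y$.

The fibres of $S\to C$ have positive dimension, so $D'$ meets all of them. Therefore $D'\cap S$ has a component $J$ dominating $C$. This $J$ lies over $z$. It has codimension two in $Y'$, because $D'$ is $\QQ$-Cartier.

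\medskip
\emph{Step 4. Proof of (2).}

Adjunction gives an lc pair on $(D')^{\nor}$ whose log canonical divisor is $\QQ$-linearly trivial over $Z$. By Lemma \ref{surface}(1), $J$ is birational to a prime divisor on $(D')^{\nor}$ with coefficient at least $t/2$ in this pair. So Lemmas \ref{constants}(2) and \ref{Hfields} give
\[
\kappa_D\subseteq\kappa_J,
\qquad
[\kappa_J:\kappa_D]\le h(e-1,t/2).
\]

Let $\widetilde J$ be a prime divisor on $S^{\nor}$ mapping onto $J$. By Lemma \ref{surface}(2), its degree over $J$ is at most $2/t$. Lemma \ref{constants} then gives
\[
[\kappa_{\widetilde J}:\kappa_J]\le2/t,
\qquad
\kappa_S\subseteq\kappa_{\widetilde J}.
\]

Embed $\kappa_{\widetilde J}$ in $\bar\kappa$ over $\kappa$. By Step 1 the image of $\kappa_D$ lies in $\kappa_0$. Hence
\[
[\kappa_0\kappa_S:\kappa_0]\le[\kappa_{\widetilde J}:\kappa_D]\le N_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{index}]
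Let $T$ be any divisor over $z$, and embed $\kappa_S$ and $\kappa_T$ in $\bar\kappa$. By Theorem \ref{main},
\[
[\kappa_S\kappa_T:\kappa_T]
\le[\kappa_S\kappa_0\kappa_T:\kappa_0\kappa_T]\cdot[\kappa_0\kappa_T:\kappa_T]
\le N^2 .
\]
Now $\sdeg(S/z)$ divides $[\kappa_S\kappa_T:\kappa]$, which in turn divides $(N^2)!\cdot\sdeg(T/z)$. Taking the greatest common divisor over all $T$, we see that $\sdeg(S/z)$ divides $(N^2)!\cdot\iota(X/z)$. By definition, $\iota(X/z)$ divides $\sdeg(S/z)$.
\end{proof}

\section{The Stein index}\label{steinindex}

In this section $g\colon\widehat Y\to Z$ is as in Theorem \ref{compute}, and $\iota:=\iota(X/z)$.

\begin{lemma}\label{divides}
The index $\iota$ divides $\sdeg(W/z)$ for every subvariety $W\subset\widehat Y$ lying over $z$. It also divides $\chi(\widehat Y_z,\mathcal H)$, computed over $\kappa$, for every coherent sheaf $\mathcal H$ on the fibre $\widehat Y_z$.
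\end{lemma}

\begin{proof}
Blowing up $W$ near its generic point gives a divisor $T$ over $z$ that is generically a projective bundle over $W$. So $\kappa_T=\kappa_W$, which proves the first claim.

By induction on the dimension of the support, the Grothendieck group of coherent sheaves on $\widehat Y_z$ is generated by the pushforwards of the structure sheaves of the normalisations of its integral closed subschemes. These subschemes are the generic fibres of the maps $W\to\bar z$, with $W$ as above. The cohomology groups of the corresponding generator are vector spaces over $\kappa_W$. So its Euler characteristic over $\kappa$ is divisible by $\sdeg(W/z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compute}]
\emph{Step 1. Proof of (2).}
Extend $\mathcal G$ to a coherent sheaf on $\widehat Y$, and localise at $z$. Let $\mathcal H_i$ be the Koszul homology sheaves of this extension with respect to a regular system of parameters of $\OO_{Z,z}$. They are coherent sheaves on $\widehat Y_z$. The complex $Rg_*\mathcal G$ is perfect over the regular ring $\OO_{Z,z}$, so its Euler characteristic at the closed point equals its rank. Therefore
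\[
\sum_i(-1)^i\chi(\widehat Y_z,\mathcal H_i)
=\chi\bigl(Rg_*\mathcal G\otimes^{\mathbf L}\kappa\bigr)
=\chi(\widehat Y_\eta,\mathcal G).
\]
Now apply Lemma \ref{divides}.

\medskip
\emph{Step 2. The dual complex.}
Passing to a higher smooth model does not change $R^ig_*\OO_{\widehat Y}$. So we may assume that the reduced inverse image $E$ of $\bar z$ is an snc divisor. After shrinking $Z$, the variety $\bar z$ is smooth and every stratum of $E$ is smooth and surjective over $\bar z$.

For a closed point $y\in\bar z$, the reduced fibre $E_y$ is then a connected projective snc scheme. Let $\mathcal D$ be its dual complex. A stratum $W$ of $E$ contributes $\sdeg(W/z)$ cells, all of the same dimension. By Lemma \ref{divides},
\begin{equation}\label{euler}
\iota\ \text{ divides }\ \chi(\mathcal D).
\end{equation}

We next bound the Betti numbers of $\mathcal D$. By the Lefschetz principle we may work over $\mathbb C$. There is an injection $H^i(\mathcal D,\mathbb C)\to H^i(E_y,\OO_{E_y})$ \cite[Lemma 3.63]{Kol13}. Since $E_y$ is Du Bois, the map $H^i(E_y,\mathbb C)\to H^i(E_y,\OO_{E_y})$ is surjective. This map factors as
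\[
H^i(E_y,\mathbb C)=(R^ig_*\mathbb C)_y\longrightarrow
R^ig_*\OO_{\widehat Y}\otimes\mathbb C(y)\longrightarrow H^i(E_y,\OO_{E_y}).
\]
Consequently
\begin{equation}\label{betti}
b_i(\mathcal D)\le\dim\bigl(R^ig_*\OO_{\widehat Y}\otimes\KK(y)\bigr).
\end{equation}

\medskip
\emph{Step 3. Proof of (1) and (3).}
In case (1), inequality \eqref{betti} at a general $y$ shows that $\mathcal D$ is rationally acyclic. So $\iota=1$ by \eqref{euler}.

In case (3), shrink $Z$ so that it is smooth and $g$ is smooth away from the smooth divisor $\bar z$. Then the sheaves $R^ig_*\OO_{\widehat Y}$ are locally free \cite[Theorem 2.6]{Kol86b}. By \eqref{betti}, we have $b_i(\mathcal D)=0$ for $0<i<n$, and $b_n(\mathcal D)\le1$. Since $\dim\mathcal D\le n$,
\[
\chi(\mathcal D)=1+(-1)^nb_n(\mathcal D).
\]
This equals $1$ or $2$, unless $n$ is odd and $b_n(\mathcal D)=1$. Apply \eqref{euler}.
\end{proof}

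\begin{proof}[Proof of Corollary \ref{bounded}]
By Corollary \ref{index}, it is enough to bound $\iota$.

In cases (1)--(3) the sheaves $R^ig_*\OO_{\widehat Y}$ vanish at $z$ for $i>0$. In case (1) this is \cite[Theorem 7.1]{Kol86a}. In case (2) it follows from Kawamata--Viehweg vanishing and the rationality of klt singularities. In case (3) it is the definition of rational singularities. So $\iota=1$ by Theorem \ref{compute}(1).

In case (4), take for $\widehat Y$ a resolution of $X$ that is an isomorphism over the smooth locus. Apply Theorem \ref{compute}(2) to the structure sheaf of the rational point.

In case (5), apply Theorem \ref{compute}(2) to $\OO_{\widehat Y_\eta}$. Its Euler characteristic is $1$, $\frac12\dim\widehat Y_\eta+1$, or $2$, respectively.
\end{proof}

\begin{remark}\label{generalised}
Corollary \ref{bounded}(2) also holds for generalised pairs. Let $(X,B+\mathbf M)\to Z$ be a Fano type generalised log Calabi--Yau fibration, and let $S$ have generalised log discrepancy at most $1-t$. We may assume that $t$ is rational. After extracting $S$, we may also assume that $X$ is $\QQ$-factorial, of Fano type over $Z$, and contains $S$ as a divisor.

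The divisor $-(K_X+tS)$ is pseudo-effective over $Z$. Run an MMP on it, ending with a model $X'$ on which $-(K_{X'}+tS')$ is semiample over $Z$. Here $S'$ is the pushdown of $S$. The pair $(X',tS')$ is lc because the generalised pair remains generalised lc. The negativity lemma gives $a(S,X',tS')\le1-t$. Adding a general divisor in the relative $\QQ$-linear system of $-(K_{X'}+tS')$ produces a usual log Calabi--Yau fibration, to which the corollary applies.
\end{remark}

The factor $\iota(X/z)$ in Corollary \ref{index} cannot be removed. That the Stein degree can be unbounded in relative dimension one was announced in \cite{BQ25}; we include an example for completeness.

\begin{example}\label{example}
Let $n\ge5$. Over a neighbourhood $C$ of a suitable cusp $c$ of the modular curve $X_1(n)$, there is a minimal elliptic surface $\mathcal E\to C$ with a fibre of type $I_n$ over $c$. It has a section of order $n$, translation by which permutes the components of this fibre cyclically.

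Let a generator of $\mu_n$ act on $\mathcal E$ by this translation and on $\mathbb G_m$ by multiplication. The diagonal action is free. Put
\[
X:=(\mathcal E\times\mathbb G_m)/\mu_n\longrightarrow Z:=C\times(\mathbb G_m/\mu_n).
\]
The inverse image $S$ of the divisor $\{c\}\times(\mathbb G_m/\mu_n)$ is irreducible, and $(X,S)\to Z$ is a log Calabi--Yau fibration. Let $z$ be the generic point of that divisor. Since $S^{\nor}\cong\mathbb P^1\times\mathbb G_m$, we have $\sdeg(S/z)=n$. By Corollary \ref{index}, $\iota(X/z)$ tends to infinity with $n$.
\end{example}

\end{document}
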